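\documentclass{llncs}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Upward Planar Drawings in Quadratic Area\\ with $n-2\log n$ Bends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Upward planar straight-line drawings may need exponential area, while Gronemann showed that $n-3$ bends bring the area down to $O(n^2)$. We determine the worst-case number of bends in quadratic area up to an additive constant. Every upward planar graph on $n\ge4$ vertices can be drawn on an $O(n)\times O(n)$ grid with at most one bend per edge and at most $n-2\log_2 n$ bends in total. For embedded planar $st$-graphs this takes linear time. Conversely, there are graphs that need $n-\log_2A-9$ bends in every drawing of area $A$. More generally, we show that the worst-case number of bends is $n-\log_2A\pm O(1)$ for every area bound $A$ between a constant times $n^2$ and $2^{n^{1/9}}$.
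\end{abstract}

\section{Introduction}
In an \emph{upward planar drawing} of a directed graph, no two edges cross and every edge rises strictly from its tail to its head. Di~Battista and Tamassia~\cite{DT} proved that the graphs with such a drawing, the \emph{upward planar} graphs, are the spanning subgraphs of planar $st$-graphs, and that straight edges always suffice. On the integer grid, however, straight edges may force exponential area~\cite{DTT}. This raises the question of how many bends are needed to keep the area small.

For $n$ vertices and quadratic area, the bound of $(10n-31)/3$ bends in~\cite{DT} was lowered to $2n-5$, with one bend per edge, by Di~Battista, Tamassia and Tollis~\cite{DTT}. Gronemann~\cite{G} reached $n-3$. He showed that a planar $st$-graph with a \emph{bitonic $st$-ordering} can be drawn upward by the shifting method of de~Fraysseix, Pach and Pollack~\cite{FPP}, and that splitting at most $n-3$ edges produces such a graph. Angelini, Bekos, F\"orster and Gronemann~\cite{ABFG} minimize the number of splits over all embeddings. They also consider reversing all edges first, and exhibit graphs that need $n-5$ splits in both orientations. So this method cannot save more than a constant number of further bends. The same paper bounds from below the number of bends of arbitrary drawings in polynomial area. To our knowledge, the worst-case number of bends was so far known only to lie between $n-o(n)$ and $n-3$, for quadratic as well as for any larger polynomial area.

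In this paper we close this gap up to an additive constant. For every integer $0\le k\le n^{1/9}$, we draw every planar $st$-graph with at most $n-k$ bends, at most one per edge, on a grid of side $O(n+2^{k/2})$. In particular, $n-2\log_2n$ bends suffice in quadratic area. The idea is to use both orientations within one drawing. We show that a graph that needs almost $n$ splits in both orientations contains many nested cycles of a special form. The layers between these cycles are drawn alternately with a bitonic ordering and with a bitonic ordering of their reverse. Each change of orientation saves two bends and essentially doubles the side of the grid. Finally, we prove that this rate is best possible: one graph needs $n-\log_2A-9$ bends in every drawing of area $A$.

Several ingredients are borrowed. Section~\ref{sec:shift} combines Gronemann's algorithm with face weights, as known for Schnyder drawings~\cite{S,BHL}. The lower bound refines the nesting argument of~\cite{DTT}, and the use of nested V- and $\Lambda$-shaped pairs of edges to force bends goes back to~\cite{ABFG}. What we add there is the exact coefficient of $\log_2 A$.

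\section{Preliminaries}
Logarithms are binary and all implied constants are absolute. A \emph{planar $st$-graph} is a simple acyclic digraph with one source $s$ and one sink $t$, embedded in the plane with $s$ and $t$ on the outer face. The outgoing edges of a vertex are consecutive and ordered from left to right, and so are its incoming edges. Every inner face is bounded by two directed paths, its \emph{left} and \emph{right side}, which lead from its \emph{source} to its \emph{sink}. To \emph{split} an edge is to subdivide it once. In a \emph{grid drawing}, vertices and bends have integer coordinates, and the \emph{area} is that of the bounding box.

An \emph{$st$-triangulation} is a planar $st$-graph with at least four vertices all of whose faces are triangles. Every planar $st$-graph can be extended to one in linear time, by surrounding it with a new outer triangle and adding edges, and every $st$-triangulation has an upward planar straight-line drawing with the given embedding~\cite{DT}. An inner face of an $st$-triangulation has a source, a \emph{middle} vertex and a sink. The edge from its source to its sink is its \emph{long edge}. The face is an \emph{$L$-face} if the long edge is its left side, and an \emph{$R$-face} otherwise.

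We use two symmetries. \emph{Mirroring} exchanges left and right. \emph{Reversal} reflects the picture in a horizontal line and reverses all edges, so it preserves the types $L$ and $R$.

A \emph{layout} draws the edges as strictly rising poly-lines, where vertices and bends have integer $y$-coordinates and real $x$-coordinates. The \emph{width} of an inner face at a given height is the $x$-coordinate of its right side minus that of its left side. Its \emph{corners} are the vertices and bends on its boundary other than its source and sink. Its \emph{clearance} is its least width at the height of a corner. Clearance is invariant under \emph{shears} $(x,y)\mapsto(x+\lambda y,y)$.

\begin{lemma}\label{lem:round}
A layout in which all inner faces have positive clearance is planar. If all clearances are at least $1$, then rounding down the $x$-coordinates of all vertices and bends yields an upward planar grid drawing.
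\end{lemma}
\begin{proof}
The width of a face is piecewise linear, with breaks only at the heights of corners. Hence it is positive strictly between the source and the sink. The embedding orders the vertices and edges that meet a horizontal line so that consecutive ones lie on the left and right side of a common face. They therefore meet the line in distinct points. Rounding moves each side of a face to the left by an amount in $[0,1)$ at every height, so it changes each width by less than $1$.
\qed\end{proof}

\section{Weighted drawings \& bitonic \textit{st}-orderings}\label{sec:shift}
A \emph{bitonic $st$-ordering} is a topological numbering in which the numbers of the successors of each vertex, read from left to right, first increase and then decrease. Either part may be empty. We need Gronemann's characterization, stated here in terms of faces.

\begin{lemma}[Gronemann~\cite{G}]\label{lem:char}
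A planar $st$-graph has a bitonic $st$-ordering if and only if it has no two inner faces $f,f'$ with a common source, $f$ to the left of $f'$, such that the left side of $f$ and the right side of $f'$ are single edges. If it exists, the ordering can be found in linear time.
\end{lemma}

We call such faces a \emph{forbidden pair}. The next lemma lets us reserve room in chosen faces at an additive cost. The augmentation in its proof is from~\cite{G}; see also~\cite{BDDLM}.

\begin{lemma}\label{lem:shift}
Let $H$ be a planar $st$-graph with a bitonic $st$-ordering. By adding edges and two vertices $v_L,v_R$, one can extend $H$ to a plane triangulation with outer face $v_Lv_Rt$, whose inner faces we call \emph{cells}, such that the following holds. For any positive integer weights on the cells, with sum $K$, the triangulation has a planar straight-line grid drawing with $v_L=(0,0)$, $v_R=(K,0)$ and $t=(0,K)$ in which $H$ is upward and
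\begin{enumerate}
\item the top vertex of a cell of weight $\mu$ is at least $\mu$ higher than the other two;
\item each edge of $H$ rises by at least the smaller weight of its two cells;
\item the clearance of an inner face of $H$ is at least the least weight of a cell in it;
\item if all cells outside $H$ have weight at least $\omega$, then each vertex other than $t$ on the left (right) boundary of $H$ has horizontal distance at least $\omega$ from $v_Lt$ (from $v_Rt$).
\end{enumerate}
The drawing can be computed with a linear number of arithmetic operations.
\end{lemma}
\begin{proof}
We insert the vertices in bitonic order and maintain a \emph{contour} path from $v_L$ to $v_R$, initially a single edge. Each new vertex $v$ is joined to a subpath $c_a,\dots,c_b$ of the contour, with $a<b$, and replaces its inner vertices. For $s$ and $t$ we take the whole contour. For the other vertices, call an edge \emph{pending} if only its tail has been inserted. The edges entering $v$ are consecutive among the pending edges. If $v$ has several predecessors, we take the subpath between the extreme ones. If it has only one predecessor $u$, then by bitonicity $(u,v)$ is the leftmost or the rightmost pending edge at $u$, and we take $u$ and its contour neighbor on that side. In both cases the remaining pending edges still leave the contour in the order of the embedding. This defines the triangulation.

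Write $\xi=x+y$ and start with $v_L=v_R=(0,0)$. We keep $x$ and $\xi$ non-decreasing along the contour. Every inserted vertex is attached to a contour vertex, initially to itself. To insert $v$, for each $a\le i<b$ we move everything attached to $c_{i+1}$ or to a later contour vertex to the right by the weight of the cell $c_ic_{i+1}v$. Then we place $v$ so that $x(v)=x(c_a)$ and $\xi(v)=\xi(c_b)$, and attach to $v$ everything that was attached to $c_{a+1},\dots,c_{b-1}$. A new cell of weight $\mu$, with $p=c_i$ and $q=c_{i+1}$, satisfies
\begin{equation}\label{eq:cell}
\begin{gathered}
x(q)\ge\max\{x(p),x(v)\}+\mu,\qquad \xi(p)\le\min\{\xi(q),\xi(v)\}-\mu,\\
y(v)\ge\max\{y(p),y(q)\}+\mu,
\end{gathered}
\end{equation}
because $x(v)\le x(p)\le x(q)-\mu$ and $\xi(p)+\mu\le\xi(q)\le\xi(v)$. The contour vertices to which $p,v,q$ are attached always appear weakly in this order. So later shifts move $q$ at least as far as $v$, and $v$ at least as far as $p$, which preserves~\eqref{eq:cell}. The outer vertices end at the stated positions.

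By~\eqref{eq:cell}, the cell has width at least $\mu$ at the higher of $p$ and $q$: use the first inequality if this is $q$ and the second if it is $p$. Planarity follows as in Lemma~\ref{lem:round}. The third inequality gives statements 1 and 2, and shows that only $v_Lv_R$ is horizontal. Hence a horizontal ray from a vertex of $H$ starts in a cell in which that vertex has the middle height. This gives statements 3 and 4. As in~\cite{CP}, storing $x$-coordinates as offsets makes the number of operations linear.
\qed\end{proof}

\section{Defects, spirals \& gates}\label{sec:structure}
Let $G$ be an $st$-triangulation with $n$ vertices, and thus $2n-5$ inner faces. We first measure how far $G$ is from being a worst case for Gronemann's method. Then we describe the graphs that are close to it.

The \emph{out-word} of a vertex $v$ lists the types of the faces with source $v$ from left to right. The \emph{in-word} does the same for the faces with sink $v$. In each word we match letters like brackets, with $L$ opening and $R$ closing. Let $d^+(v)$ and $d^-(v)$ be the numbers of unmatched letters in the out-word and in the in-word. The \emph{defect} of $G$ is
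\[
D=\sum_v\bigl(d^+(v)+d^-(v)\bigr).
\]
Since $2n-5$ is odd, $D\ge1$.

The \emph{standard marking} of a word cuts it after its last unmatched $R$, or at its start if there is none. It marks every $L$ before the cut and every $R$ after it. Exactly one letter of each matched pair is marked, and no other letter is. Consequently:
\begin{description}
\item[(M1)] Unmarked letters outnumber marked ones by the number of unmatched letters.
\item[(M2)] No unmarked $L$ precedes an unmarked $R$.
\item[(M3)] Every $L$ before a marked $L$, and every $R$ after a marked $R$, is marked.
\end{description}
Suppose that we mark all out-words in this way and split the long edges of the marked faces. By (M2) no forbidden pair remains, and Lemma~\ref{lem:shift} with unit weights gives a drawing of side $O(n)$. This is essentially the algorithm of~\cite{G}. Applied to the better of $G$ and its reverse, it uses by (M1) at most
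\begin{equation}\label{eq:base}
n-\tfrac52-\tfrac D4
\end{equation}
bends. So the difficult graphs are those of small defect.

An inner vertex is \emph{low} if it has in-degree $1$ and out-word $L^aR^a$ for some $a\ge1$. It then has $a$ \emph{left} outgoing edges, one \emph{central} edge and $a$ \emph{right} edges, and we name its successors accordingly. Both faces at a left edge are $L$-faces, and it is the long edge of the one to its right. Right edges behave symmetrically. The central edge is not a long edge. The central successor has in-degree $1$, and directed paths lead from it through all left successors and through all right successors. In particular, these successors have in-degree at least $2$.

An inner vertex is \emph{high} if it is low in the reverse of $G$. It has out-degree $1$ and left, central and right predecessors. Low and high vertices are \emph{regular}, and all others are \emph{irregular}. A \emph{low path} is a directed path of low vertices, and a \emph{high path} is a directed path of high vertices. Their edges are central. Hence two low paths, or two high paths, with a common vertex unite to a single path.

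\begin{lemma}\label{lem:irregular}
At most $2D+3$ vertices are irregular.
\end{lemma}
\begin{proof}
If $LR$ occurs consecutively in an out-word, the edge between the two faces leads to their common middle vertex. This is an inner vertex of in-degree $1$. Likewise, an occurrence in an in-word yields an inner vertex of out-degree $1$. All degrees are at least $3$, so different occurrences yield different vertices. Thus there are at most $n-3$ occurrences.

At least $n-3-D$ inner vertices have no unmatched letter. Each of them has a non-empty word and therefore an occurrence of $LR$. If it has only one, it is regular. So at most $D$ of them are irregular.
\qed\end{proof}

Next we follow matched letters from face to face. The long edges that we meet wind inwards, and they form only few strands.

\begin{lemma}\label{lem:spiral}
Every word has at most $2D$ letters, so all degrees are $O(D)$. Moreover, for every low path with $D+1$ vertices, some vertex is a left successor of one of them and a right successor of another.
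\end{lemma}
\begin{proof}
Fix an upward planar straight-line drawing with distinct vertex heights. The long edges of two matched faces are distinct and share their tail or their head. Since $G$ is simple, the height interval of one strictly contains that of the other. Draw an \emph{arc} from the face with the larger interval to the other face. Each face is on at most two arcs, one for each of its words.

Let $f\to f'$ be an arc, and suppose that $f'$ is also matched to $f''$ in its other word. By symmetry, assume that $f$ is an $L$-face with long edge $(u,v)$ and that $f'$ is an $R$-face with long edge $(u,w)$, so $y(w)<y(v)$. Let $T$ be the triangle bounded by these edges and the horizontal line through $w$. The face $f''$ is an $L$-face whose long edge $(u',w)$ enters $w$ to the left of $(u,w)$. By planarity and simplicity, $u'$ lies in the interior of $T$. Hence the second arc is $f'\to f''$. Also, $u'$ is reachable from $u$, because a backward walk from $u'$ can leave $T$ only through $u$.

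So no face has two incoming arcs. The arcs then form no undirected cycle, since a face with a minimal interval on it would have two. As $D$ letters are unmatched, the arcs form $D/2$ undirected paths, isolated faces included. Each is the union of at most two directed paths. Thus at most $D$ directed paths, the \emph{spirals}, cover all faces and arcs. Along a spiral the arcs alternately keep the source and lower the sink, or keep the sink and raise the source. So a spiral contributes at most two letters to any word.

Now let $z_0,\dots,z_D$ be a low path, and choose an arc from the out-word of each $z_i$. Two of these arcs, at $z_i$ and $z_j$ with $i<j$, lie on the same spiral, and the one at $z_i$ comes first. Call it $f\to f'$ and, after mirroring if necessary, use the notation above with $u=z_i$. Then $u'$ is reachable from $z_i$, and $y(z_i)<y(u')\le y(z_j)$. Every successor of a low vertex is reachable from its central successor. Hence every vertex reachable from $z_i$, other than $z_i,\dots,z_j$, lies above $z_j$. It follows that $u'\in\{z_{i+1},\dots,z_j\}$. So $w$ is a right successor of $z_i$ and a left successor of $u'$.
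\qed\end{proof}

We can now define the cycles at which the orientation will change. An \emph{upper gate} is a cycle formed by the leftmost and the rightmost outgoing edge of a low vertex, its \emph{tip}, and by a high path that joins their heads, its \emph{path}. A \emph{lower gate} is an upper gate of the reverse graph. The \emph{fringe} of an upper (lower) gate consists of the faces outside the gate whose sink (source) is on its path. The following imbalance is what saves two bends per gate.

\begin{lemma}\label{lem:gain}
Let an upper gate have tip $z$ and path $q_0,\dots,q_\ell$, where $(z,q_0)$ is the rightmost edge leaving $z$. Then its fringe has at least four more $R$-faces than $L$-faces.
\end{lemma}
\begin{proof}
The interior of the gate lies to the left of $z,q_0,\dots,q_\ell$ and to the right of $(z,q_\ell)$. The edge $(z,q_0)$ is a right edge of $q_0$, and $(z,q_\ell)$ is a left edge of $q_\ell$. Therefore
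\begin{equation}\label{eq:sides}
\begin{gathered}
\text{the $L$-faces with sink $q_i$ are inside if $i<\ell$,}\\
\text{the $R$-faces with sink $q_i$ are outside if $i>0$.}
\end{gathered}
\end{equation}
Let $\gamma_i$ be the number of outside $R$-faces with sink $q_i$ minus the number of outside $L$-faces with sink $q_i$.

Let $X$ consist of $z$, $q_0$ and the vertices inside the gate. We count the edges between $X$ and its complement. There are the edge entering $z$ and the edge $(q_0,q_1)$. There are $\gamma_0$ edges that enter $q_0$ to the right of $(z,q_0)$. All others are long edges of inside $L$-faces with a sink $q_i$, $i>0$. There are $\gamma_i$ such faces at $q_i$, by~\eqref{eq:sides} and because its in-word has equally many $L$'s and $R$'s. So the cut has at most $2+\sum_i\gamma_i$ edges.

The set $X$ contains $z$, $q_0$ and the central predecessor of $q_0$, and its complement contains the three outer vertices. By Euler's formula the cut has at least
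\[
(3n-6)-(3|X|-6)-(3(n-|X|)-6)=6
\]
edges. Hence $\sum_i\gamma_i\ge4$.
\qed\end{proof}

By symmetry, one of the two types has a majority of at least four in the fringe of every gate.

To find gates, we look away from the irregular vertices. A \emph{ring} is a low path $P$ with $2D+1$ vertices all of whose neighbors are regular. Let $N[P]$ consist of $P$ and its neighbors. This is a connected set of $O(D^2)$ regular vertices.

\begin{lemma}\label{lem:ring}
For every ring $P$, there are an upper and a lower gate within $N[P]$ that have the same vertices of $G-N[P]$ in their interiors. At least one of these vertices is irregular.
\end{lemma}
\begin{proof}
Let $P=z_0,\dots,z_{2D}$. Lemma~\ref{lem:spiral}, applied to $z_D,\dots,z_{2D}$, gives a vertex $w$ that is a left successor of one of these vertices and a right successor of another. Being regular, $w$ is high. Its at most $D$ left predecessors form a directed path that starts at the leftmost one and contains some $z_i$ with $i\ge D$. All vertices of $P$ have in-degree $1$, so the leftmost predecessor of $w$ is on $P$. The same holds for the rightmost one. Thus $w$ is the tip of a lower gate.

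The innermost left successor of $z_i$ is the leftmost successor of $z_{i+1}$. So the left successors of the vertices of $P$ form a directed path. They are regular and have in-degree at least $2$, so it is a high path. The same holds on the right. Both paths contain $w$, and hence unite to a high path $Q$. Therefore $z_0$ is the tip of an upper gate whose path lies in $Q$.

Each of the two gates consists of one left edge leaving $P$, one right edge leaving $P$, and edges of $P\cup Q$. Order the left edges by the index of their tail, and from left to right at each tail. Two consecutive ones bound a face whose third edge is in $P\cup Q$, and likewise for the right edges. Now add modulo $2$ the two gates, the boundaries of the faces between their left edges, and the boundaries of the faces between their right edges. The result is an even subgraph of the forest $P\cup Q$, so it is empty. Hence the interiors of the gates differ only by faces with all vertices in $N[P]$.

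Finally, follow central edges from $z_0$ up to the first vertex that is not low. It has in-degree $1$, so it is irregular. The walk starts into the interior of the upper gate and cannot meet $Q$, so this vertex is inside.
\qed\end{proof}

Fix two such gates for each ring $P$, and say that $P$ \emph{encloses} the vertices of $G-N[P]$ inside them. Two rings are \emph{independent} if their distance in the underlying undirected graph is at least $4$. In that case $P$ encloses all or none of the connected set $N[P']$, and we write $P'\prec P$ if it encloses all of it. Disjoint cycles with a common interior point are nested. Hence pairwise independent rings that enclose a common vertex form a chain under $\prec$.

\begin{lemma}\label{lem:chain}
There are an integer $B=O(D^7)$ and rings $P_1\prec\dots\prec P_h$ with $h\ge n/B-1$ such that at most $jB$ vertices lie on or inside the gates of $P_j$. Each of these gates has at most $B$ vertices and touches at most $B$ faces.
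\end{lemma}
\begin{proof}
The last statement holds because $|N[P]|=O(D^2)$ and degrees are $O(D)$. Take a longest chain $P_1\prec\dots\prec P_h$, possibly empty. Let $P_{h+1}$ be a formal empty ring that encloses all vertices and succeeds all rings. Fix $j\le h+1$, and let $P_j$ enclose $m$ vertices. It suffices to show that $m=O(jD^7)$. We count the rings $P\prec P_j$ in two ways.

Each of them encloses one of the $O(D)$ irregular vertices. Among those that enclose a fixed vertex, at most $j-1$ are pairwise independent, since otherwise there would be a longer chain. A ring has $O(D^4)$ vertices within distance $3$, and each vertex lies on at most $2D+1$ rings. So a ring is independent of all but $O(D^5)$ rings. Hence there are $O(jD^6)$ rings $P\prec P_j$.

Every high vertex has a neighbor that is not high, namely its leftmost predecessor. By the degree bound and Lemma~\ref{lem:irregular}, $P_j$ therefore encloses $\Omega(m/D)-O(D^2)$ low vertices. Call a vertex \emph{blocked} if it is irregular, has an irregular neighbor, or is within distance $3$ of $P_j$. There are $O(D^4)$ blocked vertices. From each enclosed low vertex, follow central edges for $2D$ steps, giving up at a blocked vertex. All visited vertices have in-degree $1$, so a blocked vertex stops at most $2D+1$ walks. Every other walk is a ring $P\prec P_j$. Thus $\Omega(m/D)-O(D^5)\le O(jD^6)$, as required.
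\qed\end{proof}

\section{Upward planar poly-line drawings with fewer bends}
We keep the notation of Section~\ref{sec:structure} and fix $1\le r\le h$. Our aim is to save $2r$ bends compared with~\eqref{eq:base}. We first choose the edges that may bend. Then we contract the paths of $r$ gates and draw the contracted graph. Finally we undo the contractions.

Choose a gate $C_j$ of $P_j$ for $1\le j\le r$ so that upper and lower gates alternate. There are two ways to do this. The gates are nested and disjoint, and no edge joins two of them. They divide the inner faces into \emph{layers} $0,\dots,r$, where layer $j$ lies outside $C_j$ (if $j>0$) and inside $C_{j+1}$ (if $j<r$). Layer $j$ is a \emph{source layer} if $C_j$ is a lower gate or $C_{j+1}$ is an upper gate. Otherwise it is a \emph{sink layer}. The two kinds alternate.

A high vertex is not the source of any face. So a source layer $j$ is the disjoint union of complete out-words and, if $j>0$, the fringe of $C_j$. We give these out-words their standard marking. In the fringe we mark all faces of the minority type. Sink layers are marked in the same way, using in-words.

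\begin{lemma}\label{lem:count}
For one of the two choices of gates, at most $n-\frac52-\frac D4-2r$ faces are marked.
\end{lemma}
\begin{proof}
An irregular vertex lies on no gate, so all its inner faces are in one layer. Let $D'$ be the sum of $d^+(v)$ over the irregular vertices in source layers and of $d^-(v)$ over those in sink layers. By (M1) and Lemma~\ref{lem:gain}, unmarked faces outnumber marked ones by at least $D'+4r$. By Lemma~\ref{lem:ring}, passing to the other choice of gates keeps the index of the layer of each irregular vertex, while the kind of that layer changes. So the two values of $D'$ sum to $D$, and one of them is at least $D/2$. The claim follows since there are $2n-5$ inner faces.
\qed\end{proof}

Fix this choice and contract the path of each gate to a single vertex. A face that contains a contracted edge \emph{collapses}, and we merge its two other edges. All other faces survive with their types and marks. The vertices of a contracted path all have out-degree $1$ or all have in-degree $1$, so no directed cycle arises. The result $G^*$ is thus a planar $st$-graph, except that it has parallel edges. Each gate has become a cycle of length two, and no face contains two contracted vertices. Call an edge of $G^*$ \emph{bent} if it is the long edge of a marked surviving face.

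\begin{lemma}\label{lem:copies}
Every edge of $G$ whose image in $G^*$ is bent is the long edge of a marked face of $G$.
\end{lemma}
\begin{proof}
Only merged edges need an argument. By symmetry, consider a gate as in Lemma~\ref{lem:gain}. A merged edge arises from edges $(u,q_i),\dots,(u,q_{i'})$ with $i<i'$ that are all left edges or all right edges. The first is the long edge of a surviving face $f$, and the others are the long edges of the collapsed faces between them. The merged edge is bent exactly if $f$ is marked.

For left edges, $f$ is inside the gate by~\eqref{eq:sides}. Its source $u$ is on no other gate, so the out-word of $u$ has its standard marking. The collapsed faces are $L$-faces that precede $f$ in this word. By (M3) they are marked if $f$ is.

For right edges, $f$ is the last $R$-face in the in-word of $q_i$. It lies outside the gate. For $i>0$ this is~\eqref{eq:sides}. For $i=0$ it holds because the predecessor of $z$ has an edge to $q_0$ to the right of $(z,q_0)$. So $f$ is a fringe face of the majority type, and it is not marked.
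\qed\end{proof}

The two faces whose middle vertex is the tip of $C_j$ are the \emph{link faces} of $C_j$. They survive, belong to the fringe, and have different types. In $G^*$ their long edges are parallel. Neither is the long edge of another face, so exactly one of them is bent.

Let $H_j$ be the graph formed by the surviving faces of layer $j$ other than the link faces of $C_j$, with all bent edges split. For $j>0$ it has one additional inner face, the \emph{hole}. This is the triangle bounded by the long edges of the two link faces, one of which has been split.

\begin{lemma}\label{lem:piece}
If layer $j$ is a source layer, then $H_j$ is a planar $st$-graph with a bitonic $st$-ordering. If it is a sink layer, the same holds for the reverse of $H_j$.
\end{lemma}
\begin{proof}
Consider a source layer. We obtain $H_j$ by restricting $G^*$ to the inside of one pair of parallel edges (if $j<r$), emptying another such pair (if $j>0$), and splitting edges. So it has a single source and a single sink, both on its outer face.

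Let $j>0$ and let $p$ be the contracted vertex of the lower gate $C_j$. The faces of $H_j$ with source $p$ are fringe faces and the hole. Say that the $L$-faces of the fringe are the marked ones. Then none of the faces with source $p$, including the hole, has a single edge as its left side. So there is no forbidden pair at $p$. At every other vertex, the faces with this source come from a subsequence of an out-word with its standard marking. By (M2) they contain no forbidden pair.

Suppose that $H_j$ had two parallel edges. The face to the right of the left one and the face to the left of the right one are distinct, since no inner face has length two. They would form a forbidden pair. So $H_j$ is simple, and Lemma~\ref{lem:char} applies.
\qed\end{proof}

We draw each $H_j$ in a triangle that points up for source layers and down for sink layers. A triangle pointing down fits into one pointing up of twice its size, and we must not lose more than this factor. Let $c$ be a sufficiently large constant. Put $\delta_j=1/j^2$ for $1\le j<r$ and $\delta_r=1$, and define
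\begin{gather*}
K_0=\bigl\lceil c\,(B^4+n/2^r)\bigr\rceil,\qquad
K_j=2K_{j-1}+\lfloor\delta_jK_{j-1}\rfloor,\\
\omega_j=\bigl\lceil6\,(BK_j^2)^{1/3}\bigr\rceil .
\end{gather*}
Then $K_j\le3K_{j-1}$ and $\omega_j\le K_j$. Since $\prod_j(1+\delta_j/2)\le\frac32e^{\pi^2/12}<4$, we also have $2^jK_0\le K_j\le4\cdot2^jK_0$. In particular,
\begin{equation}\label{eq:size}
K_r=O(n+2^rB^4).
\end{equation}

\begin{lemma}\label{lem:glue}
The graph $G^*$ has a layout within a square of side $K_r$, with one bend on each bent edge and no other bends, in which all inner faces have clearance at least $1$. At the contracted vertex of $C_j$, all incident faces have clearance at least $\omega_{j-1}$ and all incident segments rise by at least $\omega_{j-1}$. After a suitable shear, these faces lie in a square of side $K_j$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:shift} to $H_j$ or to its reverse, according to Lemma~\ref{lem:piece}. The hole is a single cell. Among the other cells, give weight $\omega_j$ to those that lie outside $H_j$ or in a face incident to a contracted vertex, and weight $1$ to the rest. All faces of $H_j$ have at most six vertices. So these weights have sum $E_j=O(n_j+B\omega_j)$, where $n_j=(j+1)B$ for $j<r$ and $n_r=n$. By the choice of $K_0$,
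\[
B\omega_j=O\bigl(c^{-1/3}2^{2j/3}K_0\bigr),\qquad
n_j\le\frac{(j+1)K_0}{c}\ \ (j<r),\qquad n_r\le\frac{2^rK_0}{c}.
\]
On the other hand, $\delta_jK_{j-1}\ge\delta_j2^{j-1}K_0$. For a large absolute constant $c$ we thus have $E_0\le K_0$, and $E_j\le\delta_jK_{j-1}$ for all $j\ge1$. For $j\ge1$, give the hole the weight
\[
M_j=K_j-E_j\ge2K_{j-1}.
\]
For $j=0$, add $K_0-E_0$ to the weight of any cell. Then $H_j$ is drawn in a triangle $T_j$ whose horizontal side and height both equal $K_j$. For $j<r$, the apex of $T_j$ is the contracted vertex of $C_{j+1}$. We discard the auxiliary vertices and edges.

For $j=1,\dots,r$ we insert $T_{j-1}$, with everything it contains, into the hole of $H_j$. By symmetry, let layer $j$ be a source layer. Let $p$ be the contracted vertex of $C_j$, let $w$ be its tip, and let $w'$ be the successor of $w$. One side of the hole is the segment $pw'$, and the other is a path $p,\beta,w'$. Measure heights from $p$, and write $K'=K_{j-1}$. By Lemma~\ref{lem:shift}, the hole has width at least $M_j$ at $\beta$, and $y(w')-y(\beta)\ge M_j$. Hence $y(w')\ge M_j$ and $0<y(\beta)\le E_j\le K'$. So the width of the hole at height $K'$ is at least
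\[
M_j\,\frac{y(w')-K'}{y(w')-y(\beta)}\ \ge\ M_j\Bigl(1-\frac{K'}{y(w')}\Bigr)\ \ge\ M_j-K'\ \ge\ K'.
\]
The triangle $T_{j-1}$ points down. Translate its apex to $p$, and shear it so that it leans against $pw'$ from within the hole. By the last estimate and convexity, it lies in the hole. The vertex $w$ is the topmost vertex drawn in it, and we draw the missing edge $(w,w')$ straight. This edge rises, since $y(w')\ge2K'$.

The two faces created in this step are the link faces. Their corners on the boundary of $H_{j-1}$ have width at least $\omega_{j-1}$, by statement~4 of Lemma~\ref{lem:shift}. The only other corner is $\beta$. The side opposite to it lies in the convex hull of $T_{j-1}$ and $w'$, hence within horizontal distance $K'$ of $pw'$. So the width at $\beta$ is at least $M_j-K'\ge\omega_{j-1}$.

For all other faces, and for the segments, the claims follow from statements 2 and~3 of Lemma~\ref{lem:shift}. Finally, all faces at $p$ lie in $T_j$, which is afterwards only translated and sheared.
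\qed\end{proof}

The extra room around the contracted vertices lets us restore the paths.

\begin{lemma}\label{lem:expand}
The graph $G$ has an upward planar grid drawing of side at most $K_r$ in which an edge has one bend if its image in $G^*$ is bent, and none otherwise.
\end{lemma}
\begin{proof}
Start from the layout of Lemma~\ref{lem:glue}. We will change only the faces at a contracted vertex, so the gates can be treated independently. By symmetry, let $C_j$ be a lower gate with path $p_0,\dots,p_\ell$, contracted to $p$. Write $K=K_j$ and $\omega=\omega_{j-1}$. Then $\ell\le B$, $6\le\omega\le K$ and $\omega^3\ge16BK^2$.

The central edge leaving $p_\ell$ is straight in the layout. Choose sheared coordinates in which $p$ is the origin and this edge is vertical. Every other segment leaving $p$ then satisfies
\begin{equation}\label{eq:slope}
\omega/K\ \le\ |dx/dy|\ \le\ 2K/\omega .
\end{equation}
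For the upper bound, note that $|dx/dy|\le K/\omega$ holds for all segments at $p$ in the square of Lemma~\ref{lem:glue}, and that a shear adds the same constant to all values $dx/dy$. For the lower bound, note that each of the two faces at the central edge has width at least $\omega$ at its lowest corner, whose height is at most $K$. The remaining segments lie farther out.

Let $g=\lceil K/\omega\rceil$ and place $p_i$ at $(0,ig)$. Every edge leaving $p_i$ now starts there. If its image has a bend, we give it a copy of that bend, moved horizontally away from the $y$-axis by $\ell-i$. We have
\[
\ell\ \le\ \ell g\ \le\ \ell g\cdot\frac{2K}{\omega}\ \le\ \frac{4BK^2}{\omega^2}\ \le\ \frac\omega4 .
\]
All segments leaving $p$ ended at height at least $\omega$, so all edges still rise. By~\eqref{eq:slope}, each edge leaving the path is horizontally within $\omega/4$ of its image, at every height that it reaches.

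A surviving face with source $p$ has all its corners at height at least $\omega$. So it keeps clearance at least $\omega/2$. The same holds for the two faces with middle vertex $p$, whose middle vertex is now $p_0=(0,0)$. No face has sink $p$.

It remains to check a collapsed face, with source $p_i$ and middle vertex $p_{i+1}$. The first segment of its long edge still has $|dx/dy|\ge\omega/K$. So its width at $p_{i+1}$ is at least $g\omega/K\ge1$. If its two merged edges are bent, then their bends have equal height and the width there is exactly $1$.

Thus all clearances are at least $1$, and the outer boundary has not changed. Lemma~\ref{lem:round} completes the proof.
\qed\end{proof}

The factor $B^4$ in~\eqref{eq:size} is polynomial in $D$, while the defect itself saves $D/4$ bends. This saving pays for the factor, and we arrive at the main result.

\begin{theorem}\label{thm:upper}
Let $0\le k\le n^{1/9}$ be an integer. Every embedded planar $st$-graph with $n$ vertices has an upward planar grid drawing of width and height $O(n+2^{k/2})$ with at most one bend per edge and at most $n-k$ bends in total. For $k=O(\log n)$ it can be computed in linear time.
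\end{theorem}
\begin{proof}
For bounded $n$ take a straight-line drawing, so let $n$ be large. Extend the graph to an $st$-triangulation $G$ with $n+3$ vertices, and let $D$ be its defect. If $D\ge4k$, then~\eqref{eq:base} gives a drawing of side $O(n)$ with at most $n+\frac12-k$ bends, hence with at most $n-k$.

Otherwise let $r=\lceil k/2-D/8\rceil$, so $1\le r\le k$. As $B=O(k^7)=O(n^{7/9})$, Lemma~\ref{lem:chain} gives $h=\Omega(n^{2/9})$, and thus $h\ge r$. By Lemmas~\ref{lem:count}, \ref{lem:copies} and~\ref{lem:expand}, we obtain a drawing with at most
\[
(n+3)-\tfrac52-\tfrac D4-2r\ \le\ n+\tfrac12-k
\]
bends. By~\eqref{eq:size} its side is
\[
O\bigl(n+2^{k/2}\cdot2^{-D/8}D^{28}\bigr)=O\bigl(n+2^{k/2}\bigr).
\]

Now let $k=O(\log n)$. The defect and the regular vertices are found in linear time, and the first case takes linear time. In the second case $D$, $r$, $B$ and all degrees are polylogarithmic in $n$. By the proof of Lemma~\ref{lem:ring}, central edges lead from each of $P_1,\dots,P_r$ to an irregular vertex within $rB$ steps. Walking backwards from the irregular vertices of in-degree $1$ therefore gives a polylogarithmic list of candidate rings. For each of them we explore the interiors of its gates, giving up after $rB$ vertices. Dynamic programming on this list finds a chain of length $r$ with the size bounds of Lemma~\ref{lem:chain}, which is all that the construction uses. Marking, contracting and drawing the graphs $H_j$ take linear time. The shears and expansions concern polylogarithmically many points, with rational coordinates of polylogarithmic length.
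\qed\end{proof}

Take $k=\lceil2\log n\rceil$ for large $n$, and a straight-line drawing for the finitely many other graphs. Deleting edges from a drawing creates no bends, so the result passes to spanning subgraphs of planar $st$-graphs.

\begin{corollary}
Every upward planar graph with $n\ge4$ vertices has an upward planar drawing on an $O(n)\times O(n)$ grid with at most one bend per edge and at most $n-2\log n$ bends in total.
\end{corollary}

\section{A matching lower bound}
Let $S_n$ have the vertices $1,\dots,n$, where $i$ and $j$ are adjacent if $1\le|i-j|\le3$. Direct all edges according to the order
\[
\dots,6,4,2,1,3,5,\dots
\]
This order is a directed Hamiltonian path $\Pi$. The edges not on $\Pi$ have the form $\{i,i+1\}$ or $\{i,i+3\}$. Those with even $i$ span nested intervals of $\Pi$, and so do those with odd $i$. Drawing the two families on different sides of $\Pi$ shows that $S_n$ is a planar $st$-graph.

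\begin{theorem}\label{thm:lower}
For $n\ge6$, every upward planar grid drawing of $S_n$ with area $A$ has at least $n-\log A-9$ edges that are not straight. This holds for every embedding and any number of bends per edge.
\end{theorem}
\begin{proof}
For $2\le m\le n-2$, the edges $\{m,m+1\}$ and $\{m-1,m+2\}$ form \emph{level} $m$. Let $a_m$ be the one whose smaller end is even, and let $b_m$ be the other. Each of these edges runs on one side of the rising curve $\Pi$, and edges whose ends interleave along $\Pi$ run on different sides. The edge $\{m-1,m+2\}$ interleaves with $\{m,m+1\}$ and, if $m<n-2$, with $\{m,m+3\}$. So, after mirroring, all $a_m$ are on the left and all $b_m$ are on the right. On either side, an edge of higher level spans the height interval of an edge of lower level and runs outside it.

The edges $a_m$ and $b_{m+2}$ have a common head, and $b_m$ and $a_{m+2}$ have a common tail. We scan the levels, starting with $m=2$ and with pairs of the first kind. While $m\le n-4$, we test the pair of the current kind at $m$. If both edges are straight, we record the pair as a \emph{wedge}, switch to the other kind, and increase $m$ by $2$. Otherwise we increase $m$ by $1$. Suppose that $q$ wedges are recorded. Then at least $n-5-2q$ tests fail. The pairs in failed tests are disjoint, so at least $n-5-2q$ edges are not straight. It remains to show that $A\ge4^{q-2}$. Since $A\ge1$, we may assume $q\ge2$.

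Let $u_i$ be the common end of the two edges of wedge $i$. The wedges open alternately downwards and upwards. On each side of $\Pi$, the edge of wedge $i+1$ has at least the level of the edge of wedge $i$. In particular, both edges of wedge $i+1$ reach the height of $u_i$. For $i\ge2$, consider the triangle bounded by wedge $i$ and the horizontal line through $u_{i-1}$. Let $X_i>0$ be the length of its horizontal side, and let $Y_i$ be its height. For $i=2$ this triangle contains the first wedge, and hence three non-collinear grid points. So $X_2Y_2\ge1$.

At the height of $u_{i-1}$, wedge $i+1$ is at least as wide as wedge $i$. This height differs from that of $u_{i+1}$ by $Y_{i+1}-Y_i$. Therefore $X_{i+1}(Y_{i+1}-Y_i)/Y_{i+1}\ge X_i$, and
\[
\frac{X_{i+1}Y_{i+1}}{X_iY_i}\ \ge\ \frac{Y_{i+1}^2}{Y_i\,(Y_{i+1}-Y_i)}\ \ge\ 4 .
\]
The last triangle lies in the bounding box, so $A\ge X_qY_q\ge4^{q-2}$.
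\qed\end{proof}

Let $b(n,A)$ be the least $b$ such that every upward planar graph with $n$ vertices has an upward planar grid drawing with area at most $A$ and at most $b$ bends.

\begin{corollary}\label{cor:tight}
There is a constant $c_0$ such that for $c_0n^2\le A\le2^{n^{1/9}}$,
\[
b(n,A)=n-\log A\pm O(1).
\]
The same holds if every edge may have at most one bend.
\end{corollary}
\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. The drawing of Theorem~\ref{thm:upper} has area at most $\frac{c_0}{2}(n^2+2^k)$ for a suitable constant $c_0\ge1$. Choose $k=\lfloor\log(A/c_0)\rfloor$.
\qed\end{proof}

The range of $A$ has to be restricted at both ends. The triangles $\{i,i+1,i+2\}$ of $S_n$ with $i\equiv2\pmod3$ and $i\le n-3$ are disjoint and nested, so $S_n$ needs area $\Omega(n^2)$ with any number of bends. In a straight-line drawing of $S_n$, the edges $\{i-1,i\}$ and $\{i,i+1\}$ for $3\le i\le n-2$ form $n-4$ wedges that are nested as in the proof of Theorem~\ref{thm:lower}. So avoiding all bends requires area at least $4^{n-6}$, and $O(2^n)$ is not enough.

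\section{Conclusion}
Alternating between bitonic $st$-orderings of a graph and of its reverse gives upward planar drawings with $n-2\log n$ bends in quadratic area. Up to an additive constant, the method attains the optimal worst-case number of bends for quadratic area and for every larger polynomial area. The constants in our upper bound are large, and we have not tried to optimize them or the exponent $1/9$. We leave open whether Corollary~\ref{cor:tight} extends to all $A\le2^{\varepsilon n}$ for some $\varepsilon>0$.

\end{document}
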